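# Poincaré duality for rigid Hyodo–Kato cohomology, one component at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ertl and Yamada's Poincaré duality theorem for proper strictly semistable log schemes. It includes unipotent coefficients, Frobenius, monodromy, the Hyodo–Kato map and the derived statements. The log de Rham complexes with and without compact support carry two filtrations that annihilate each other. These reduce the theorem to classical Poincaré duality for smooth proper varieties. No log crystalline cohomology is used, and no logarithmic duality or Hyodo–Kato comparison theorem is assumed.

## 1. Introduction

Let $V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with fraction field $K$, uniformiser $\pi$ and perfect residue field $k$. Put $W=W(k)$ and $F=W[1/p]$, with Frobenius $\sigma$. Fix a branch $\log$ of the $p$-adic logarithm.

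As in [EY], $k^0$ is the standard log point, $W^0$ is its standard lift, $W^\varnothing$ has the trivial log structure, and $V^\sharp$ has the canonical one. A $\varphi$-module or $(\varphi,N)$-module is *finite* if it is finite-dimensional and $\varphi$ is bijective. The twist $(w)$ multiplies $\varphi$ by $p^{-w}$. An $F$-isocrystal is *unipotent* if its underlying isocrystal is an iterated extension of the trivial one.

**Theorem** ([EY, Theorem 6.1]). *Let $Y$ be a proper strictly semistable log scheme over $k^0$ of pure dimension $d$, possibly with a horizontal divisor. Let $\mathcal E$ be a unipotent log overconvergent $F$-isocrystal on $Y/W^\varnothing$. Cup product and canonical traces give isomorphisms*

$$
\begin{aligned}
R\Gamma_{\rm rig}(Y/W^\varnothing,\mathcal E)&\cong R\Gamma_{{\rm rig},c}(Y/W^\varnothing,\mathcal E^\vee)^*[-2d-1](-d-1)&&\text{in }D^b(\mathrm{Mod}^{\rm fin}_F(\varphi)),\\
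R\Gamma^{\rm rig}_{\rm HK}(Y,\mathcal E)&\cong R\Gamma^{\rm rig}_{{\rm HK},c}(Y,\mathcal E^\vee)^*[-2d](-d)&&\text{in }D^b(\mathrm{Mod}^{\rm fin}_F(\varphi,N)),\\
R\Gamma_{\rm rig}(Y/W^0,\mathcal E)&\cong R\Gamma_{{\rm rig},c}(Y/W^0,\mathcal E^\vee)^*[-2d](-d)&&\text{in }D^b(\mathrm{Mod}^{\rm fin}_F(\varphi)),\\
R\Gamma_{\rm rig}(Y/V^\sharp,\mathcal E)_\pi&\cong R\Gamma_{{\rm rig},c}(Y/V^\sharp,\mathcal E^\vee)_\pi^*[-2d]&&\text{in }D^b(\mathrm{Mod}^{\rm fin}_K),
\end{aligned}
$$

*and hence the corresponding isomorphisms of cohomology groups. The $K$-linear Hyodo–Kato maps $\Psi_K=\Psi_{\pi,\log,K}$, with and without support, are isomorphisms, and $\Psi_K^*=\Psi_K^{-1}$ under these dualities.*

Pure dimension is implicit in [EY]. It is necessary, and it is automatic for connected $Y$.

### Previous work

Berthelot proved Poincaré duality for ordinary rigid cohomology [B2]. Tsuji proved it for log crystalline cohomology [Ts].

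The only proof of the theorem that I know is that of Ertl and Yamada. They compare log rigid, log convergent and log crystalline cohomology with compact support, and then import Tsuji's theorem. They transfer it to the other three theories using the comparison theorems of [EY0]. Two appendices treat cup products and the derived category.

There are later duality theorems for Hyodo–Kato cohomology of analytic varieties [AGN, Sh] and in logarithmic motivic homotopy theory [Pa]. Their settings differ from ours, in which $Y$ need be neither liftable nor projective.

### What is new

The contribution is the proof. If $s=x_1\cdots x_n$, then the ideals $(x_1\cdots x_i)$ and $(x_{i+1}\cdots x_n)$ annihilate each other modulo $s$. The graded pieces of the resulting filtrations are de Rham complexes on single smooth components, with zeros and poles interchanged. Duality over $W^0$ therefore follows from the classical case by the five lemma (§§3–5).

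One termwise integration supplies the comparisons needed for the other three theories (§6). The compatibilities follow from an explicit formula for the trace, and one algebraic lemma gives the derived statements (§7).

From [EY] we take only definitions. Beyond the foundations of those definitions and standard homological algebra, we use two classical facts about smooth proper varieties without log structure. They are stated in §2.4. The crystalline comparisons of [EY] are not part of the theorem, and we neither use nor reprove them. In particular we do not compare the normalisation of our trace with Tsuji's.

Several ingredients have precedents. The residue sequences are classical [EV, §2]. Traces obtained by summing over components occur in work of Fujisawa [Fu] and Nakkajima [Na, §16]. Covering by tubes of components and integrating termwise are methods used by Große-Klönne [GK2]. The variable $u$ is due to Kim and Hain [KH].

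## 2. Definitions and classical inputs

### 2.1. Charts

Strict semistability gives a finite covering of $Y$ by affines $U_\lambda$ étale over

$$\operatorname{Spec}k[x_1,\dots,x_n,\underline y,\underline z]/(x_1\cdots x_n),$$

with $d+1$ variables in all. The $x_i$ and $y_j$ generate the log structure. The generator of the log structure of $k^0$ maps to $s=x_1\cdots x_n$. The horizontal divisor $D$ is $\prod y_j=0$.

Lift $U_\lambda$ to an affine scheme $\tilde U_\lambda$ étale over $\mathbb A^{d+1}_W$, and weakly complete along $U_\lambda$. The result is log smooth over $\operatorname{Spwf}W[[s]]$. It has a Frobenius lift raising the coordinates to their $p$-th powers.

The exactified products of these thickenings over $W[[s]]$ form a simplicial thickening of the Čech nerve of the covering. Let $\mathfrak Z=\mathfrak Z_\bullet$ be its generic fibre, a simplicial dagger space. By definition it computes the cohomologies in the theorem, which are independent of such choices [EY0, Ya].

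Let $\mathbb D$ be the open unit disc. The fibration theorem [EY0, §1] says that a smooth morphism between weak formal thickenings of the same scheme is locally a projection with formal polydiscs as fibres. An étale one is an isomorphism. This has two consequences.

**(G1)** Each $\mathfrak Z_q$ has a finite admissible covering by *charts* $]U[\,\times\mathbb D^b$, whose intersections are again charts. Here $U$ is an affine open of some $U_\lambda$, and $]U[$ is its dagger tube in $\tilde U_\lambda$. Indeed, the projection of an exactified product to its first factor is strict and log smooth.

**(G2)** On a chart there is, for each $i$, an isomorphism
$$\{|x_i|<1\}\cong\{x_i=0\}\times\mathbb D$$
preserving all coordinates. Indeed, $\tilde U_\lambda$ and $(\tilde U_\lambda\cap\{x_i=0\})\times\mathbb A^1$ are étale over $\mathbb A_W^{d+1}$ and agree over $x_i=0$. They therefore have the same weak completion along $p=x_i=0$.

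### 2.2. The four complexes

On $\mathfrak Z$, let $\Omega$ be the de Rham complex and $\omega$ the log de Rham complex, with poles along all $x_i$ and $y_j$. Put

$$\theta=d\log s,\qquad I_D=\Bigl(\prod y_j\Bigr),\qquad \omega_c=I_D\,\omega .$$

The form $\theta$ is closed and is locally part of a basis of $\omega^1$.

For a complex $L$ of sheaves on $\mathfrak Z$, let $R\Gamma(L)$ be the total complex of sections of its Godement resolution, and let $H^j(L)$ be its cohomology. This model is functorial and exact in $L$. With the Alexander–Whitney product, it turns pairings of complexes of sheaves functorially into pairings of complexes, giving the usual cup product. See [CCM] for Godement resolutions in rigid geometry.

Write $\mathcal E$ also for its realisation on $\mathfrak Z$, a vector bundle with log connection. For $L=\mathcal E\otimes\omega$, the four theories are:

| Theory | Complex |
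|---|---|
| over $W^\varnothing$ | $R\Gamma(L)$ |
| over $W^0$ | $R\Gamma(L/(s,\theta))$ |
| over $V^\sharp$ | $R\Gamma(L_K/(s-\pi,\theta))$ |
| Hyodo–Kato | $R\Gamma(L)[u]:=\varinjlim_m R\Gamma\bigl(\bigoplus_{j=0}^mLu^j\bigr)$ |

Here $du=-\theta$, $\varphi(u)=pu$ and $N=\partial/\partial u$. The map from Hyodo–Kato cohomology to cohomology over $W^0$ sends $u$ to $0$. The map $\Psi$ to cohomology over $V^\sharp$ sends $u$ to $-\log\pi$. Both maps are multiplicative.

For compact support, replace $\omega$ by $\omega_c$. This is the definition of [EY]: the map sending the generator of their line bundle $\mathcal O(\mathcal M_D)$ to $\prod y_j$ identifies it with $I_D$, including its connection and Frobenius.

We need two observations about adjoining $u$ to a complex on which $\theta$ acts.

**(U1)** Adjoining $u$ preserves $\theta$-linear quasi-isomorphisms, as one sees by filtering by the degree in $u$. In particular it is compatible with descent along finite admissible coverings.

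**(U2)** Suppose $L=L'\oplus\theta L'\cong(F\oplus F\theta)\otimes L'$ for a subcomplex $L'$. Then $R\Gamma(L')\to R\Gamma(L)[u]$ and its retraction $u,\theta\mapsto0$ are quasi-isomorphisms. This holds because $\partial/\partial u$ is surjective on $F[u]$ with kernel $F$.

### 2.3. Strata

A *stratum* is an equidimensional closed subscheme $X\subset Y$ which, near each of its points, is cut out by some of the $x_i,y_j$, including at least one $x_i$. It is smooth and proper. A *boundary divisor* on $X$ is a sum of distinct connected strata of codimension one in $X$.

Those $x_i,y_j$ that vanish at a point are determined by the log structure, up to order and units. The same holds on an exact thickening. Hence the equations of $X$ define a smooth closed simplicial subspace $\mathfrak X\subset\mathfrak Z$, stable under Frobenius. Boundary divisors lift to normal crossing divisors on $\mathfrak X$.

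Write $\Omega_X$ for the de Rham complex of $\mathfrak X$. For boundary divisors $A,B$ without common component, put

$$\Omega_X(A,B)=\Omega^\bullet_{\mathfrak X}(\log(A+B))(-A),$$

using the lifted divisors. We regard these as complexes on $\mathfrak Z$.

Let $Y_1,\dots,Y_r$ be the irreducible components of $Y$. They are strata. Their lifts $\mathfrak Y_i$ have invertible ideals $I_i$, and $I_1\cdots I_r=(s)$.

### 2.4. The classical inputs

Let $X/k$ be smooth and proper of pure dimension $e$, and put $H^j(X)=H^j_{\rm rig}(X/F)$. Rigid cohomology is computed by de Rham complexes of dagger tubes [GK1, §5] and Zariski descent. Thus $H^j(\Omega_X)=H^j(X)$ for a stratum.

**(R1)** [B1, B2, Pe] The spaces $H^j(X)$ are finite-dimensional and vanish for $j>2e$. There is a trace $\operatorname{Tr}_X:H^{2e}(X)\to F(-e)$, compatible with Frobenius, disjoint unions and finite extensions of $k$. It makes the cup product pairing perfect.

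**(R2)** [Pe] There is a functorial homomorphism $c_1:\operatorname{Pic}X\to H^2(X)$. If transition functions lift to a cocycle $(g_{\lambda\mu})$ on a simplicial thickening, then $c_1$ is the class of $(d\log g_{\lambda\mu})$. For a smooth divisor $E$, the class $c_1(\mathcal O(E))$ is the cycle class of $E$:
$$\operatorname{Tr}_X(c_1(\mathcal O(E))\cup a)=\operatorname{Tr}_E(a|_E)\qquad(a\in H^{2e-2}(X)).$$
In particular $\operatorname{Tr}\circ c_1=\deg$ on a curve.

## 3. Smooth varieties with boundary

A pairing $L\otimes M\to P$, together with a functional $t:H^\ell(P)\to F$, is *perfect* if $H^j(L)\times H^{\ell-j}(M)\to F$ is a perfect pairing of finite-dimensional spaces for every $j\in\mathbb Z$. We use two forms of the five lemma.

**Lemma 1.** *Let $L\otimes M\to P$ be a pairing, and let $L'\subset L$ and $M'\subset M$ be subcomplexes. In each case below, if two of the three pairings are perfect, so is the third.*

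*(a) Suppose $L'M'=0$ and $t:H^\ell(P)\to F$ is given. Consider the pairings on $(L',M/M')$, $(L,M)$ and $(L/L',M')$.*

*(b) Suppose $L'M+LM'$ lies in a subcomplex $P'$, and $t:H^\ell(P')\to F$ is given. Consider the pairings on $(L',M)$, $(L,M')$ and $(L/L',M/M')$. The last uses $t\circ\partial:H^{\ell-1}(P/P')\to F$.*

*Proof.* It suffices to show that the two long exact sequences are adjoint up to sign. This is clear for the squares without boundary maps. For the others, take cochains $a,b$ with $da\in L'$ and $db\in M'$, and use
$$d(ab)=da\cdot b\pm a\cdot db.$$
In (a), $t$ kills the left side, so the two boundary maps are adjoint. In (b), the left side represents $\partial(\bar a\bar b)$. Taking $da=0$, and then $db=0$, gives the two required identities. ∎

Normalise residues by $\operatorname{Res}(d\log x\wedge\eta)=\eta|_{x=0}$.

**Lemma 2.** *Let $E\subset X$ be strata of dimensions $e-1$ and $e$. The boundary map $\partial:H^{2e-2}(E)\to H^{2e}(X)$ of*
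$$0\to\Omega_X\to\Omega_X(0,E)\xrightarrow{\rm Res}\Omega_E[-1]\to0$$
*satisfies $\operatorname{Tr}_X\circ\partial=\epsilon\operatorname{Tr}_E$, for a sign $\epsilon$ depending at most on $e$.*

*Proof.* Extend $k$ and treat components separately, so that $X$ and $E$ are geometrically connected. Refine the covering so that the lift of $E$ has equations $t_\lambda$. The forms $d\log t_\lambda$ lift $1\in H^0(E)$. Their Čech coboundary gives $\partial(1)=\epsilon c$, where $c=c_1(\mathcal O(E))$ and $\epsilon$ is fixed by the sign conventions. The sequence is $\Omega_X$-linear, so (R2) gives
$$\operatorname{Tr}_X\partial(a|_E)=\epsilon\operatorname{Tr}_X(c\cup a)=\epsilon\operatorname{Tr}_E(a|_E).$$

The class $c$ is nonzero, since it has positive degree on the normalisation of a curve that meets $E$ without lying in it. By (R1), the displayed number is therefore nonzero for some $a$. That $a|_E$ spans the line $H^{2e-2}(E)$. ∎

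**Proposition 3.** *For a stratum $X$, the pairing*
$$\Omega_X(A,B)\otimes\Omega_X(B,A)\to\Omega_X(A+B,0)\subset\Omega_X,$$
*with the functional $\operatorname{Tr}_X$, is perfect.*

*Proof.* Induct on $\dim X$, and then on the number of components of $A+B$. The case $A=B=0$ is (R1). Otherwise, by symmetry, write $B=B'+E$ with $E$ a component. Residue and restriction give exact sequences
$$0\to\Omega_X(A,B')\to\Omega_X(A,B)\to\Omega_E(A|_E,B'|_E)[-1]\to0,$$
$$0\to\Omega_X(B,A)\to\Omega_X(B',A)\to\Omega_E(B'|_E,A|_E)\to0.$$
The middle terms pair into $P=\Omega_X(0,E)$. Apply Lemma 1(b) with $P'=\Omega_X$.

The pairing of $\Omega_X(A,B')$ with $\Omega_X(B',A)$ is perfect by induction. By Lemma 2, the pairing of the quotients is, up to sign, the pairing of the proposition on $E$. It too is perfect by induction. The remaining pairing is the one required. ∎

## 4. The trace

Put $Q=\Omega(\log\sum_i\mathfrak Y_i)/\Omega$. Let $Q_m\subset Q$ be the sum of the images of $\Omega(\log\sum_{i\in I}\mathfrak Y_i)$ for $|I|\le m$. Iterated residues give

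$$Q_m/Q_{m-1}\cong\bigoplus_{|I|=m}\Omega_{Y_I}[-m],\qquad Y_I=\bigcap_{i\in I}Y_i .$$

In particular $H^{2d+1}(Q_1)=\bigoplus_iH^{2d}(Y_i)$ as a vector space.

**Lemma 4.** *There is a unique Frobenius-equivariant map $\tau:H^{2d+1}(Q)\to F(-d-1)$ that induces $\sum_i\operatorname{Tr}_{Y_i}$ on $H^{2d+1}(Q_1)$.*

*Proof.* A nonempty $Y_I$ has dimension $d+1-|I|$. So $Q_m/Q_{m-1}$ has no cohomology above degree $2d+2-m$. Hence there is an exact sequence
$$\bigoplus_{i<j}H^{2d-2}(Y_i\cap Y_j)\xrightarrow{\delta}\bigoplus_iH^{2d}(Y_i)\to H^{2d+1}(Q)\to0 .$$

On the summand $(i,j)$, the map $\delta$ is the boundary map of
$$0\to\Omega_{Y_i}[-1]\oplus\Omega_{Y_j}[-1]\to\Omega(\log(\mathfrak Y_i+\mathfrak Y_j))/\Omega\to\Omega_{Y_i\cap Y_j}[-2]\to0 .$$
The map $\operatorname{Res}_i$ carries this sequence to the shifted residue sequence of $Y_i\cap Y_j\subset Y_i$. The same holds for $j$, except that the sign on the last term is reversed, since $\operatorname{Res}_i\operatorname{Res}_j=-\operatorname{Res}_j\operatorname{Res}_i$. Thus $\delta(a)=\pm(\partial_i a,-\partial_j a)$, where $\partial_i,\partial_j$ are the boundary maps of Lemma 2. By that lemma, the sum of the traces kills the image of $\delta$.

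Equivariance follows from (R1) and $\operatorname{Res}_i\circ\varphi=p\,\varphi\circ\operatorname{Res}_i$. ∎

Forms in $\omega_c$ have no horizontal poles, and forms in $s\omega_c$ have no poles at all. So there is a natural map $\omega_c/s\omega_c\to Q$. Let $\operatorname{Tr}_\varnothing$ denote the pullback of $\tau$ to $H^{2d+1}(\omega_c/s\omega_c)$, and also to $H^{2d+1}(\omega_c)$.

Put $C=\omega/(s,\theta)$ and $C_c=\omega_c/(s,\theta)$. Multiplication by $\theta$ is a map of complexes $C_c\to(\omega_c/s\omega_c)[1]$. Define

$$\operatorname{Tr}_0:H^{2d}(C_c)\to F(-d),\qquad \operatorname{Tr}_0(a)=\operatorname{Tr}_\varnothing(\theta\wedge a).\tag{1}$$

This is Frobenius-equivariant because $\varphi(\theta)=p\theta$.

These traces are canonical. Their characterisation uses no ordering of the components. It is compatible with adding members to the family $(\tilde U_\lambda)$, and any two such families lie in their union.

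## 5. Duality over $W^0$

Let $\Delta_i$ be the divisor cut on $Y_i$ by $D$ and the other components. Let $x$ be a local coordinate defining $\mathfrak Y_i$. The kernel of the residue on $\omega/I_i\omega$ consists of the forms not involving $d\log x$. It is $\Omega_{Y_i}(0,\Delta_i)$. Since $\theta$ is closed with residue $1$, we have a decomposition of complexes

$$\omega/I_i\omega=\Omega_{Y_i}(0,\Delta_i)\ \oplus\ \theta\wedge\Omega_{Y_i}(0,\Delta_i).\tag{2}$$

It remains a decomposition of complexes after twisting by any product of $I_D$ and the $I_j$ with $j\ne i$. Indeed, differentiating generators of these ideals does not produce $d\log x$.

**Proposition 5.** *The pairing $(\mathcal E\otimes C)\otimes(\mathcal E^\vee\otimes C_c)\to C_c$, with $\operatorname{Tr}_0$, is perfect.*

*Proof.* Apply Lemma 1(a) to an extension of isocrystals and its dual. By induction on the rank, we may assume $\mathcal E=\mathcal O$. Frobenius plays no role in this reduction.

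For $0\le i\le r$, put
$$J_i=I_1\cdots I_i,\qquad J_i'=I_{i+1}\cdots I_r .$$
These give filtrations by subcomplexes
$$C=J_0C\supset\dots\supset J_rC=0,\qquad 0=J_0'C_c\subset\dots\subset J_r'C_c=C_c .$$
Since $J_iJ_i'=(s)$, the subcomplexes $J_iC$ and $J_i'C_c$ annihilate each other. By repeated use of Lemma 1(a), it suffices to treat the graded pieces.

Write $\Delta_i=A_i+B_i$, where $A_i$ is cut by the $Y_j$ with $j<i$, and $B_i$ is cut by $D$ and the $Y_j$ with $j>i$. By (2),
$$J_{i-1}C/J_iC=\Omega_{Y_i}(A_i,B_i),\qquad J_i'C_c/J_{i-1}'C_c=\Omega_{Y_i}(B_i,A_i).$$
These pair by wedge product into
$$\Bigl(\prod_{j\ne i}I_j\Bigr)C_c=\Omega_{Y_i}(\Delta_i,0).$$

It remains to identify the trace on this last complex. A local section is represented by $\eta=(s/x)(\prod y_j)\,\eta'$, where $\eta'$ is a log form not involving $d\log x$. The form $\eta$ is regular. So is $d\log x'\wedge\eta$ for every other coordinate $x'$ dividing $s$. Hence
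$$\theta\wedge\eta\equiv d\log x\wedge\eta\pmod\Omega .$$
This is the section $\eta|_{\mathfrak Y_i}$ of the summand $\Omega_{Y_i}[-1]$ of $Q_1$. By Lemma 4, $\operatorname{Tr}_0$ therefore restricts to $\operatorname{Tr}_{Y_i}$. Proposition 3 finishes the proof. ∎

## 6. Comparing the four theories

The comparisons in this section are known [EY0, Ya, EY]. We prove them directly, with and without support at once.

Let $S$ be a separated smooth dagger space over $F$ or $K$. Let $L_S=\Omega_S^\bullet(\log\Delta)(-\Delta')$, where $\Delta$ is a normal crossing divisor and $0\le\Delta'\le\Delta$. Let $x$ be the coordinate on $\mathbb D$. Let $L$ be the corresponding complex on $S\times\mathbb D$, with an additional log pole along $x=0$.

**Lemma 6.** *Let $\mathfrak B$ be either $S\times\mathbb D$ or $\{|a|<|x|<1\}$, where $a\in\mathcal O(S)^\times$ satisfies $|a|<1$ everywhere. Then*
$$R\Gamma(S,L_S)\oplus d\log x\wedge R\Gamma(S,L_S)\to R\Gamma(\mathfrak B,L)$$
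*is a quasi-isomorphism. Moreover $R\Gamma(S\times\mathbb D,xL)$ is acyclic.*

*Proof.* By descent, assume $S$ is affinoid. Exhaust $\mathfrak B$ by the affinoids $\{|x|\le\rho\}$, respectively $\{|a|/\rho\le|x|\le\rho\}$. Here $\rho\in|p|^{\mathbb Q}$ increases to $1$, with $\rho^2>\sup|a|$ in the second case. It suffices to prove the assertions on each of these and take the homotopy limit.

Coherent sheaves on dagger affinoids are acyclic [GK1, §3], so we may work with sections. A section has a unique expansion
$$\eta=\sum_\nu x^\nu(\alpha_\nu+d\log x\wedge\beta_\nu),\qquad\alpha_\nu,\beta_\nu\in\Gamma(S,L_S),$$
with $\nu\ge0$ on the disc and $\nu\in\mathbb Z$ on the annulus. Put
$$h(\eta)=\sum_{\nu\ne0}\nu^{-1}x^\nu\beta_\nu .$$
This is again overconvergent: $\eta$ converges for a slightly larger $\rho$, while $|\nu^{-1}|_p$ grows at most polynomially. Direct differentiation gives
$$(dh+hd)\eta=\eta-(\alpha_0+d\log x\wedge\beta_0).$$
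So $h$ contracts the part with $\nu\neq0$. On the disc this part is $xL$. Both assertions follow. ∎

**Proposition 7.** *Let $L=\mathcal E\otimes\omega$ or $L=\mathcal E\otimes\omega_c$. Then:*

*(a) $R\Gamma(sL)$ is acyclic.*

*(b) $R\Gamma(L)[u]\to R\Gamma(L/(s,\theta))$ is a quasi-isomorphism.*

*(c) $\Psi_K:R\Gamma(L)[u]\otimes_FK\to R\Gamma(L_K/(s-\pi,\theta))$ is a quasi-isomorphism.*

*Proof.* By unipotence, assume $\mathcal E=\mathcal O$.

*Localisation for (a) and (c).* By simplicial descent, (G1) and (U1), we may work on a chart. There $|s|<1$, so the sets $\{|x_i|<1\}$ cover it. The covering is admissible because $|s|$ is bounded away from $1$ on every affinoid. We may thus work on an intersection of some of these sets.

After renumbering, (G2) writes this intersection as $T\times\mathbb D$. Here $T$ is open in $\{x_n=0\}$, the disc has coordinate $x=x_n$, and
$$s=fx,\qquad f=x_1\cdots x_{n-1}\in\mathcal O(T).$$
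Let $L_T$ be the de Rham complex of $T$ with log poles along $f\prod y_j=0$, multiplied by $I_D$ in the case of compact support.

*(a)* Apply the last assertion of Lemma 6 to the complex $fL_T$.

*(b)* We work globally. By (a) and (U1), replace $L$ by $L/sL$, and filter by the $J_iL/sL$. By (2), each graded piece has the form required in (U2). So the map is a quasi-isomorphism on each graded piece.

*(c)* Since $\theta=d\log x+d\log f$, we may replace $d\log x$ by $\theta$ in Lemma 6. Then (U1) and (U2) show that
$$R\Gamma(T,L_T)\to R\Gamma(T\times\mathbb D,L)[u]$$
is a quasi-isomorphism. Projection to $T_K$ identifies the fibre $fx=\pi$ with $\{|f|>|\pi|\}$. It identifies the complex on that fibre with the restriction of $L_T$. So it remains to show that restriction from $T_K$ to $\{|f|>|\pi|\}$ preserves the cohomology of $L_T$.

Put $T_j=\{|x_1\cdots x_j|>|\pi|\}\subset T_K$, so that
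$$T_K=T_0\supset T_1\supset\dots\supset T_{n-1}=\{|f|>|\pi|\}.$$
On $T_{j-1}$, the function $a=\pi/(x_1\cdots x_{j-1})$ is a unit with $|a|<1$. The space $T_{j-1}$ is covered by its two opens
$$T_j=\{|x_j|>|a|\}\qquad\text{and}\qquad\{|x_j|<1\}.$$
This covering is admissible because $|a|$ is bounded away from $1$ on every affinoid.

By (G2), the second open is $S\times\mathbb D$, where $S=T_{j-1}\cap\{x_j=0\}$. The intersection of the two opens is $\{|a|<|x_j|<1\}$. By Lemma 6, restriction from the second open to the intersection is a quasi-isomorphism. By Mayer–Vietoris, so is restriction from $T_{j-1}$ to $T_j$. ∎

## 7. Proof of the theorem

**Perfectness.** Over $W^0$ this is Proposition 5.

Over $W^\varnothing$, Proposition 7(a) lets us use $L=\mathcal E\otimes\omega/s\omega$ and $M=\mathcal E^\vee\otimes\omega_c/s\omega_c$. The subcomplexes $\theta L\cong(L/\theta L)[-1]$ and $\theta M\cong(M/\theta M)[-1]$ annihilate each other. By (1), both induced pairings are that of Proposition 5, up to sign and shift. Lemma 1(a) gives perfectness in degree $2d+1$.

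Use Proposition 7(b) to transport $\operatorname{Tr}_0$ to a trace $\operatorname{Tr}_{\rm HK}$. Use Proposition 7(c) to define $\operatorname{Tr}_\pi=(\operatorname{Tr}_{\rm HK}\otimes K)\circ\Psi_K^{-1}$. The comparison maps are multiplicative isomorphisms. Hence the remaining two pairings are perfect, and
$$\langle\Psi_Ka,\Psi_Kb\rangle=\langle a,b\rangle .$$
This is the assertion $\Psi_K^*=\Psi_K^{-1}$.

**Monodromy.** The operator $N$ is a derivation, so we need only show that $\operatorname{Tr}_{\rm HK}\circ N=0$. A cocycle $a=\sum a_ju^j$ of degree $2d$ in $R\Gamma(\omega_c)[u]$ satisfies $da_0=\theta a_1$. By (1),
$$\operatorname{Tr}_{\rm HK}(Na)=\operatorname{Tr}_\varnothing(\theta a_1)=\operatorname{Tr}_\varnothing(da_0)=0 .$$
Changing the branch of $\log$ composes $\Psi_K$ with $\exp(cN)$ for some $c\in K$. So $\operatorname{Tr}_\pi$ is independent of the branch.

**Frobenius.** The products and traces are equivariant. Thus
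$$\langle\varphi a,\varphi b\rangle=p^w\sigma\langle a,b\rangle,$$
where $w=d+1$ over $W^\varnothing$ and $w=d$ in the other two theories with Frobenius. Perfectness forces $\varphi$ to be injective on both factors, hence bijective. All the cohomology groups are therefore finite modules. This proves the theorem on cohomology groups.

**Derived categories.** We use the following lemma.

**Lemma 8.** *For $(\varphi,N)$-modules, and for $\varphi$-modules, $D^b(\mathrm{Mod}^{\rm fin})$ is equivalent to the full subcategory of $D^b(\mathrm{Mod})$ of objects with finite cohomology.*

*Proof.* We use the standard criterion [KS, Theorem 13.2.8]. For a Serre subcategory $\mathcal B$ of an abelian category $\mathcal A$, the functor $D^b(\mathcal B)\to D^b_{\mathcal B}(\mathcal A)$ is an equivalence if the following condition, or its dual, holds: every monomorphism $M\to P$ with $M\in\mathcal B$ remains a monomorphism after composition with some map from $P$ to an object of $\mathcal B$.

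The $(\varphi,N)$-modules are the modules over the noetherian skew polynomial ring $F[\varphi][N]$, with $N\varphi=p\varphi N$. The dual condition lets us replace all modules by finitely generated ones.

So let $M\subset P$, with $M$ finite and $P$ finitely generated. Divide $P$ by a submodule that is maximal among those meeting $M$ trivially. Every nonzero submodule of $P$ now meets $M$ nontrivially. It suffices to show that $P$ is finite.

Kernels and images of powers of $N$ are submodules. For large $j$, noetherianity gives $\ker N^j\cap\operatorname{im}N^j=0$. Also $M\subset\ker N^j$, since monodromy on a finite module is nilpotent. Hence $N^jP=0$. It follows that $P$, and therefore $\ker N$, is finitely generated over $F[\varphi]$.

For $0\ne c\in\ker N$, the submodule $F[\varphi]c$ meets $M$ nontrivially. It is therefore not free over $F[\varphi]$, so it is finite-dimensional by the division algorithm. Thus $\ker N$ is finite-dimensional, and so is $P$. Finally, $\ker\varphi$ is a submodule meeting $M$ trivially, so it vanishes.

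For $\varphi$-modules, use the same argument with $N=0$. ∎

Let $R$ and $R_c$ denote one of the three theories with Frobenius, without and with support. Let $\ell$ be the degree of its trace. Perfectness shows that their cohomology lies in degrees $0,\dots,\ell$. Cup product, truncation and trace give a morphism
$$R(\mathcal E)\otimes_FR_c(\mathcal E^\vee)\to R_c(\mathcal O)\to H^\ell(R_c(\mathcal O))[-\ell]\to F(-w)[-\ell]$$
in the derived category of $\varphi$-modules or $(\varphi,N)$-modules.

By Lemma 8, we may replace both factors by bounded complexes of finite modules and regard this as a morphism in $D^b(\mathrm{Mod}^{\rm fin})$. Finite modules have duals, so adjunction gives
$$R(\mathcal E)\to R_c(\mathcal E^\vee)^*[-\ell](-w).$$
It is an isomorphism because it is one on cohomology. Over $V^\sharp$ the same construction takes place in $K$-vector spaces and needs no lemma. This completes the proof of the theorem. ∎
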